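\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
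\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}

\begin{document}
\title{Factors of lacunary polynomials in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a bivariate polynomial over $\F_{p^m}$, given as a list of terms with exponents in binary. We consider its irreducible factors of degree at most $d$ whose Newton polygon is not contained in a line. Chattopadhyay, Grenet, Koiran, Portier and Strozecki (2013) showed how to find these factors in randomized polynomial time when $d=1$ and $p>\deg f$, and Grenet (2014) asked what happens in small characteristic. When $d$ and $m$ are fixed, we show that such a factor can be found in randomized time polynomial in the size of $f$, with no assumption on $p$. When either $d$ or $m$ is unbounded, we show that the problem is NP-complete for every fixed $p$. The algorithm rests on a gap theorem in which the size of the exponents is replaced by the size of their digits in base $p$.

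The gap theorem also gives the bivariate case of a conjecture of Grenet on large characteristic, and a deterministic polynomial-time algorithm for the multiplicity of a given irreducible factor over any finite field.
\end{abstract}

\section{Introduction}

A polynomial with few terms can have a degree that is exponential in the length of its description. Classical factoring algorithms are too slow for such \emph{lacunary} polynomials, and the complete factorization may be too long to write down. One therefore asks for the factors of low degree. Cucker, Koiran and Smale~\cite{CKS} showed how to find the integer roots of a lacunary polynomial in polynomial time. Lenstra~\cite{LenstraH} extended this to factors of low degree over number fields, and Kaltofen and Koiran~\cite{KK05,KK06} to several variables. All these algorithms use a \emph{gap theorem}: if the exponents of $f$ fall into groups that lie far apart, then a factor of low degree must, with known exceptions, divide each group of terms.

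This paper is about finite fields. Let $q=p^m$, and let
\begin{equation}\label{eq:f}
f=\sum_{j=1}^k c_jX^{\alpha_j}Y^{\beta_j}\in\F_q[X,Y]
\end{equation}
be a non-zero polynomial. Its \emph{size} is $\size(f)=k\big(\log q+\log(2+\deg f)\big)$. Deciding whether a univariate lacunary polynomial has a root in $\F_q$ is NP-hard~\cite{KS,BCR}. This hardness passes to the factors of $f$ that are essentially univariate, so the question concerns the remaining ones.

\begin{defn}[{see~\cite{Grenet14,Grenet16}}]
A non-zero polynomial in $X,Y$ is \emph{unidimensional} if its exponent vectors lie on a line, and \emph{multidimensional} otherwise.
\end{defn}

For instance, $uX+vY+w$ is multidimensional exactly when $uvw\neq0$. In characteristic zero, Grenet~\cite{Grenet14,Grenet16} reduced the computation of multidimensional factors of low degree to the factorization of polynomials of low degree. He conjectured that his reductions remain valid in large positive characteristic, and asked whether the approach works in small characteristic~\cite[Section~1]{Grenet14}. The obstacle is the Frobenius map: $Y-X-1$ divides $Y^{p^e}-X^{p^e}-1$, although the three exponents are arbitrarily far apart.

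\paragraph*{Main results and comparison with earlier work.}
The known algorithm in positive characteristic avoids this obstacle by a hypothesis on $p$.

\begin{thrm}[{Chattopadhyay, Grenet, Koiran, Portier and Strozecki~\cite{CGKPS13}}]\label{thm:known}
There is a randomized polynomial-time algorithm that, given $f$ as in~\eqref{eq:f} with $p>\deg f$, finds all its factors $uX+vY+w$ with $uvw\ne0$.
\end{thrm}

See~\cite{CGKPS21} for multilinear factors, again in large characteristic. Our first result removes the hypothesis on $p$ for fields of bounded degree over $\F_p$, in particular for all prime fields, and covers factors of any fixed degree.

\begin{thrm}\label{thm:main}
Fix $d,m\geq1$. There is a randomized algorithm that, given a prime $p$ and a lacunary polynomial $f\in\F_{p^m}[X,Y]$, decides in time polynomial in $\size(f)$ whether $f$ has a multidimensional irreducible factor of degree at most $d$, and finds one if so. It lists all these factors, with their multiplicities, in time polynomial in $\size(f)$ and their number.
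\end{thrm}

The running time is polynomial in $\log p$, so candidate factors cannot be enumerated. The dependence on the number of factors is necessary: the four-term polynomial $(X+Y)^p-(X+Y)$ has $p-1$ multidimensional factors over $\F_p$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:algo}.

Our second result shows that neither $d$ nor $m$ can be allowed to grow, unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

\begin{thrm}\label{thm:hard}
For every fixed prime $p$, the following problems are NP-complete.
\begin{enumerate}[nosep,label=(\arabic*)]
\item Given a field $\F_{p^m}$ and a lacunary $f\in\F_{p^m}[X,Y]$, decide whether $f$ has a factor $uX+vY+w$ with $u,v,w\in\F_{p^m}\setminus\{0\}$.
\item Given a lacunary $f\in\F_p[X,Y]$ and $d$ in unary, decide whether $f$ has a multidimensional irreducible factor of degree at most $d$.
\end{enumerate}
\end{thrm}

The proof, in Section~\ref{sec:hard}, adapts the encoding of quadratic systems by Kipnis and Shamir~\cite{KS}. Together, the two theorems answer Grenet's question for bivariate polynomials. A general reduction to low-degree factorization does not exist in small characteristic unless $\mathsf{NP}\subseteq\mathsf{BPP}$, but for fixed $d$ and $m$ the factors can be found in every characteristic.

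The main tool for Theorem~\ref{thm:main} is a gap theorem that takes the Frobenius map into account (Theorem~\ref{thm:gap}). When $p$ is large compared to $\deg f$, it becomes a gap theorem of the usual kind.

\begin{cor}\label{cor:large}
Let $f$ be a bivariate polynomial with $k$ terms over a field of characteristic $p>4d^2\deg f$. In time polynomial in $k$, $\log(2+\deg f)$ and $d$, one can partition the terms of $f$ into groups, each of the form $(\text{monomial})\cdot f_t$ with $\deg f_t\leq4d^4k^3$, such that
\[
\mult_g f=\min_t\ \mult_g f_t
\]
for every multidimensional irreducible $g$ of degree at most $d$.
\end{cor}

Here $\mult_g f$ denotes the multiplicity of $g$ in $f$. Grenet's treatment of unidimensional factors does not depend on the characteristic, so Corollary~\ref{cor:large} gives his conjectured reduction in two variables, with a larger polynomial bound on the degrees. The hypothesis $p>\deg f$ of Theorem~\ref{thm:known} would not suffice here, even for $d=2$ (Example~\ref{ex:conic}).

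We also show that testing a given factor needs neither randomness nor a bound on $d$ or $m$.

\begin{thrm}\label{thm:mult}
Given a lacunary $f\in\F_q[X,Y]$ and an irreducible $g\in\F_q[X,Y]$, one can compute $\mult_g f$ in deterministic time polynomial in $\size(f)$ and $\deg g$.
\end{thrm}

The proof is in Appendix~\ref{app:mult}. With $g=Y-uX-v$, it gives a deterministic identity test for sums $\sum_jc_jX^{\alpha_j}(uX+v)^{\beta_j}$ over every finite field, whereas~\cite{CGKPS13} requires large characteristic. If the divisor is also lacunary, then divisibility is coNP-hard under randomized reductions~\cite{CQHFG}.

Our use of Wronskians follows~\cite{CGKPS13,Grenet14}. Alternating a Wronskian argument with the extraction of $p$-th roots, after passing to the radical of a multiplicative group, is the method of Masser~\cite{Masser} and Derksen and Masser~\cite{DM} for unit equations in positive characteristic. Their results describe the exponents of solutions in terms of powers of $p$. The point of Theorem~\ref{thm:gap} is a bound on each digit that is polynomial in $k$ and $d$, and independent of $p$ and of the unknown factor. We treat only two variables, and we leave open the complexity of finding \emph{absolutely} irreducible factors of unbounded degree over a fixed finite field.

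\section{Preliminaries}\label{sec:prelim}

\paragraph*{Polynomials and Newton polygons.}
A finite field is given by an irreducible polynomial over its prime field. Throughout, $\F$ is an algebraically closed field of characteristic $p$. For $\ba=(\alpha,\beta)$ we write $\bX^{\ba}=X^\alpha Y^\beta$ and $\|\ba\|=\max(|\alpha|,|\beta|)$, so that $f=\sum_jc_j\bX^{\ba_j}$. For $I\subseteq\{1,\ldots,k\}$ we put $f_I=\sum_{j\in I}c_j\bX^{\ba_j}$. A \emph{generic zero} of an irreducible polynomial $g$ is the image $(x,y)$ of $(X,Y)$ in its function field. A polynomial over the same field vanishes there if and only if it is divisible by $g$.

By Ostrowski's theorem, the Newton polygon of a product is the Minkowski sum of the Newton polygons of the factors. So factors of unidimensional polynomials are unidimensional. The absolutely irreducible factors of an irreducible $g$ are conjugate, hence have the same support, and they are multidimensional if and only if $g$ is. An irreducible non-monomial $g\in\F[X,Y]$ is unidimensional if and only if $x^\alpha y^\beta\in\F$ for some non-zero $(\alpha,\beta)\in\Z^2$. Indeed, such a relation makes $g$ a factor of a binomial. Conversely, a unidimensional $g$ gives an algebraic equation over $\F$ for one such monomial.

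\paragraph*{Multiplicities.}
Let $g$ be irreducible over a perfect field, and not a monomial. Its partial derivatives $g_X,g_Y$ are not both zero; suppose $g_Y\ne0$, exchanging the variables if necessary. Then $g(x,y(1+T))$ has a simple zero at $T=0$. Expanding $f(x,y(1+T))$ in powers of $T$ gives
\begin{equation}\label{eq:mult}
\mult_g f=\min\{i\geq0 : g\nmid D_if\},\qquad\text{where } D_if=\sum_jc_j\binom{\beta_j}{i}\bX^{\ba_j}.
\end{equation}

\paragraph*{Function fields.}
Let $K$ be a function field in one variable over $\F$. For a place $P$, let $v_P\colon K^*\to\Z$ be the normalized valuation. Since $[K:K^p]=p$, a non-zero $\F$-derivation $\delta$ of $K$ has kernel $K^p$. Hence $u_1,\ldots,u_r\in K$ are linearly independent over $K^p$ if and only if their Wronskian $\det(\delta^{i-1}u_j)_{i,j}$ is non-zero~\cite{Kaplansky}. We also need the following standard fact, compare~\cite{SV}.

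\begin{lem}\label{lem:val}
Let $h\in\F[X,Y]$ be irreducible with function field $K=\F(x,y)$, and let $V=\{w(x,y) : \deg w\leq e\}$.
\begin{enumerate}[nosep,label=(\arabic*)]
\item For each place $P$, the values of $v_P$ on $V\setminus\{0\}$ lie in an interval of length $e\deg h$ containing $0$. In particular, their absolute values are at most $e\deg h$.
\item If $e\deg h<p$, then elements of $V$ that are linearly independent over $\F$ are linearly independent over $K^p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Delta$ be the divisor cut out by the line at infinity; it has degree $\deg h$. For non-zero $u\in V$, the divisor $\operatorname{div}(u)+e\Delta$ is effective of degree $e\deg h$, which gives (1). For (2), fix a place $P$. After an invertible $\F$-linear transformation, the given elements have distinct valuations at $P$. By (1) these are distinct modulo $p$. The non-zero terms of a $K^p$-linear combination therefore have distinct valuations and cannot cancel.
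\end{proof}

\paragraph*{Connected families.}
A finite family of non-zero vectors is a \emph{circuit} if it is minimally linearly dependent. It is \emph{connected} if it cannot be split into two non-empty subfamilies whose spans intersect trivially. We use two facts from matroid theory~\cite[Chapter~4]{Oxley}. Every family splits into connected subfamilies whose spans form a direct sum. In a connected family, any two members lie in a common circuit.

\paragraph*{Balanced digits.}
For odd $p$, every $\ba\in\Z^2$ has a unique finite expansion $\ba=\sum_{\ell\geq0}p^\ell\bb_\ell$ with $\bb_\ell\in\Z^2$ and $\|\bb_\ell\|<p/2$. We call $\ba$ \emph{$B$-small} if $\|\bb_\ell\|\leq B$ for all $\ell$. If $kB<p/2$, then a sum of at most $k$ vectors that are $B$-small is $kB$-small, because no carries occur.

\section{Lacunary factors to polynomial systems}\label{sec:algo}

\subsection{Overview and examples}
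This section proves Theorem~\ref{thm:main} by reducing the search for factors to polynomial systems in a bounded number of unknowns. Put
\[
B=2d^3k^2,\qquad p_0=16d^6k^3.
\]
Suppose $p>p_0$ and let $N\geq1$. Join two indices $i,j\in\{1,\ldots,k\}$ by an edge if $N(\ba_i-\ba_j)$ is $B$-small. We call the components of this graph the \emph{$N$-clusters}. They depend only on the exponents of $f$, and we allow some of the $c_j$ to be zero.

\begin{thrm}[Gap theorem in base $p$]\label{thm:gap}
Let $p>p_0$, and let $g\in\F[X,Y]$ be irreducible, multidimensional and of degree at most $d$. There is an integer $N(g)$ with $1\leq N(g)\leq2d^2$, depending only on $g$, such that $g$ divides $f=\sum_{j=1}^kc_j\bX^{\ba_j}$ if and only if it divides $f_I$ for every $N(g)$-cluster $I$.
\end{thrm}

Let us first deduce the statement on large characteristic.

\begin{proof}[Proof of Corollary~\ref{cor:large}]
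If $p\leq p_0$, then $\deg f<4d^4k^3$ and one group suffices. Otherwise, join $i$ and $j$ when $\|\ba_i-\ba_j\|\leq B$, and take the components of this graph as the groups. After removing a monomial factor, each group has degree at most $2kB=4d^3k^3$.

For $N\leq2d^2$ we have $\|N(\ba_i-\ba_j)\|<p/2$, so this vector has a single digit. If it is $B$-small, then $\|\ba_i-\ba_j\|\leq B$. Each group is therefore a union of $N$-clusters. We may replace $g$ by an absolutely irreducible factor, which scales all multiplicities by the same number. Now apply Theorem~\ref{thm:gap} to each polynomial $D_if$ in~\eqref{eq:mult}.
\end{proof}

\paragraph*{Main ideas.}
For general $p$ a cluster still has exponential degree, so Theorem~\ref{thm:gap} alone does not give an algorithm. We obtain low degrees by giving each digit position its own pair of variables.

\begin{exmpl}[Separating the digits]\label{ex:lines}
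The polynomial $f=X^p+Y^p-X-Y$ is obtained from
\[
F=X_1+Y_1-X_0-Y_0
\]
by substituting $(X_\ell,Y_\ell)=(X^{p^\ell},Y^{p^\ell})$. To test the candidate factor $X+Y-z$, reduce $F$ modulo $X_0+Y_0-z$ and $X_1+Y_1-z^p$. The remainder $z^p-z$ vanishes exactly when the candidate divides $f$. It has degree $p$ in $z$, but it is linear in the coordinates of $z\in\F_{p^m}$ over $\F_p$. There are $m$ such coordinates, which is why $m$ must be bounded.
\hfill$\blacksquare$
\end{exmpl}

The next example explains the integer $N(g)$.

\begin{exmpl}[A large digit]\label{ex:conic}
Let $p$ be a large prime. The conic $g=(1+X-Y)^2-4X$ is parametrized by $x=u^2$, $y=(1-u)^2$. On it, $1+x-y=2u$ and $1-x+y=2(1-u)$. The identity $u^p+(1-u)^p=1$ shows that $g$ divides
\[
f=X^{(p-1)/2}(1+X-Y)+Y^{(p-1)/2}(1-X+Y)-2.
\]
Here $\deg f<p$, and the constant term is far from all other terms, yet $g$ does not divide it. The exponent $(p-1)/2$ is a single large digit. Doubling it gives $p-1$, whose balanced digits are $-1$ and $1$. So we should separate the digits of $f(X^2,Y^2)$, and work with the factor $X+Y-1$ of $g(X^2,Y^2)$.
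\hfill$\blacksquare$
\end{exmpl}

\paragraph*{Organization of this section.}
Subsection~\ref{sub:gap} proves Theorem~\ref{thm:gap}. Subsection~\ref{sub:sep} shows that the test in Example~\ref{ex:lines} detects every multidimensional factor. Subsection~\ref{sub:eq} turns this test into equations for the coefficients of the factor.

\subsection{Proof of the gap theorem}\label{sub:gap}
Let $p$ and $g$ be as in Theorem~\ref{thm:gap}, and let $K=\F(x,y)$ be the function field of $g$. We bound the lowest digits using Wronskians, and then pass to the next digits by taking $p$-th roots.

\paragraph{Step 1: a lattice of exponents.}
For each place $P$ of $K$, put $\bnu_P=(v_P(x),v_P(y))$. By Lemma~\ref{lem:val}, $\|\bnu_P\|\leq d$. These vectors span $\Q^2$. Otherwise some non-trivial monomial in $x,y$ would have no zeros or poles, so it would be constant and $g$ would be unidimensional. Define
\[
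\Lambda=\{\ba\in\Q^2 : \langle\ba,\bnu_P\rangle\in\Z\text{ for all }P\},\qquad N=N(g)=[\Lambda:\Z^2].
\]
Then $N\Lambda\subseteq\Z^2$. Fix two linearly independent vectors $\bnu_1,\bnu_2$ among the $\bnu_P$, and put $D=\det(\bnu_1,\bnu_2)$. By duality, $N$ is the index in $\Z^2$ of the group generated by all $\bnu_P$. Hence $N$ divides $D$, and $N\leq|D|\leq2d^2$.

\begin{lem}\label{lem:lattice}
Let $\ba\in\Lambda$. Suppose that for every $P$ there is an integer $e_P$ with $|e_P|\leq d^2k^2$ and $\langle\ba,\bnu_P\rangle\equiv e_P\pmod p$. Then $\ba=\bb+p\ba'$ with $\bb,\ba'\in\Lambda$ and $\|N\bb\|\leq B$.
\end{lem}
\begin{proof}
Let $e_1,e_2$ be the integers attached to $\bnu_1,\bnu_2$, and define $\bb\in\Q^2$ by $\langle\bb,\bnu_i\rangle=e_i$ for $i=1,2$. Cramer's rule gives $\|D\bb\|\leq2d\cdot d^2k^2$, so $\|N\bb\|\leq B$. For any $P$, it also gives $D\bnu_P=s_1\bnu_1+s_2\bnu_2$ with integers $|s_i|\leq2d^2$. Thus
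\[
D\langle\bb,\bnu_P\rangle=s_1e_1+s_2e_2\equiv D\langle\ba,\bnu_P\rangle\equiv De_P\pmod p.
\]
The two ends are integers differing by at most $6d^4k^2<p$, so they are equal. Hence $\langle\bb,\bnu_P\rangle=e_P$ for all $P$. This shows that $\bb\in\Lambda$ and $(\ba-\bb)/p\in\Lambda$.
\end{proof}

\paragraph{Step 2: the lowest digit.}
Let $h$ be an irreducible factor of $g(X^N,Y^N)$, with function field $K'=\F(\xi,\eta)$. We identify $x=\xi^N$ and $y=\eta^N$. As $p\nmid N$, the extension $K'/K$ is Galois of degree dividing $N^2$. Each $v_P$ therefore extends to a valuation of $K'$ with values in $N^{-2}\Z$, which we still denote by $v_P$. For $\ba=(\alpha,\beta)\in\Lambda$, define
\[
\chi(\ba)=\xi^{N\alpha}\eta^{N\beta}.
\]
Then $v_P(\chi(\ba))=\langle\ba,\bnu_P\rangle$, and $\chi(\ba)=x^\alpha y^\beta$ if $\ba\in\Z^2$.

\begin{lem}\label{lem:circuit}
Let $\ba_1,\ldots,\ba_r\in\Lambda$ with $r\leq k$. If $\chi(\ba_1),\ldots,\chi(\ba_r)$ form a circuit over $(K')^p$, then each difference $\ba_i-\ba_j$ satisfies the hypothesis of Lemma~\ref{lem:lattice}.
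\end{lem}
\begin{proof}
The derivation $XY(g_Y\partial_X-g_X\partial_Y)$ kills $g$, so it induces a derivation $\delta$ of $K$. It is non-zero because $g$ does not divide both $g_X$ and $g_Y$. It extends to the separable extension $K'$, where
\[
\delta\chi(\ba)=\big(\alpha\,y\,g_Y(x,y)-\beta\,x\,g_X(x,y)\big)\chi(\ba).
\]
Here $\alpha,\beta\in N^{-1}\Z$ are read modulo $p$. In particular, $\delta$ raises the degree of a polynomial in $x,y$ by at most $d$. By induction, $\delta^n\chi(\ba)$ is $\chi(\ba)$ times a polynomial in $x,y$ of degree at most $nd$.

Let $W_i$ be the Wronskian of the family with $\chi(\ba_i)$ omitted. It is non-zero, as the family is a circuit. By the previous paragraph,
\[
W_i=w_i\prod_{j\ne i}\chi(\ba_j),
\]
where $w_i\in K$ is a polynomial in $x,y$ of degree at most $d\binom{r-1}{2}$. Lemma~\ref{lem:val} gives $|v_P(w_i)|\leq d^2k^2/2$.

Write the relation as $\sum_j\gamma_j^p\chi(\ba_j)=0$, with all $\gamma_j\in K'$ non-zero. The matrix $(\delta^n\chi(\ba_j))_{0\leq n\leq r-2,\,1\leq j\leq r}$ has rank $r-1$. Its kernel contains $(\gamma_j^p)_j$ and is spanned by $((-1)^jW_j)_j$. Therefore
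\[
(\gamma_i/\gamma_j)^p=\pm W_i/W_j=\pm\chi(\ba_j-\ba_i)\,w_i/w_j.
\]
Put $e_P=v_P(w_i/w_j)$, so that $|e_P|\leq d^2k^2$. Taking valuations shows that the integer $\langle\ba_i-\ba_j,\bnu_P\rangle-e_P$ lies in $pN^{-2}\Z$. Since $p\nmid N$, it is divisible by $p$.
\end{proof}

\paragraph{Step 3: passing to the next digit.}
Let $V\subseteq K'$ be the space of polynomials in $\xi,\eta$ of degree at most $4kB$. We have $\deg h\leq Nd\leq2d^3$, so
\begin{equation}\label{eq:size}
4kB\cdot\deg h\leq p_0<p.
\end{equation}
Thus Lemma~\ref{lem:val}(2) applies to $V$.

\begin{lem}\label{lem:descent}
Let $(\ba_j)_{j\in J}$ be a family of at most $k$ elements of $\Lambda$, with $\ba_{j_0}=0$. Suppose that $(\chi(\ba_j))_{j\in J}$ is connected over $\F$. Then we can write $\ba_j=\bb_j+p\ba_j'$ with $\bb_j,\ba_j'\in\Lambda$, $\|N\bb_j\|\leq B$ and $\ba'_{j_0}=0$, and the family $(\chi(\ba_j'))_{j\in J}$ is again connected over $\F$.
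\end{lem}
\begin{proof}
Since $\F\subseteq(K')^p$, the given family is also connected over $(K')^p$. So each $j\ne j_0$ lies in a circuit over $(K')^p$ together with $j_0$. Lemmas~\ref{lem:circuit} and~\ref{lem:lattice} give the required $\bb_j$ and $\ba_j'$. For $j_0$ we take both to be zero.

Suppose that $J=J_1\sqcup J_2$, and that the $\F$-spans of the $\chi(\ba_j')$ over $J_1$ and over $J_2$ intersect trivially. We show that the same holds for the $\chi(\ba_j)$, so that one part is empty. Let $(u_\sigma)$ be a basis of the $\F$-span of the $\chi(\bb_j)$, and write $\chi(\bb_j)=\sum_\sigma\lambda_{j\sigma}u_\sigma$. Since $(\xi\eta)^B\chi(\bb_j)\in V$, the $u_\sigma$ are independent over $(K')^p$. Consider a relation $\sum_{j\in J}c_j\chi(\ba_j)=0$ over $\F$. As $\chi(\ba_j)=\chi(\bb_j)\chi(\ba_j')^p$, comparing the coefficients of $u_\sigma$ and taking $p$-th roots gives
\[
\sum_{j\in J}(c_j\lambda_{j\sigma})^{1/p}\chi(\ba_j')=0\qquad\text{for all }\sigma.
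\]
By assumption, these sums still vanish when restricted to $J_1$. Raise the restricted sums to the power $p$, multiply by $u_\sigma$ and add. We obtain $\sum_{j\in J_1}c_j\chi(\ba_j)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $g$ divides every $f_I$, it divides $f$. Conversely, suppose that $\sum_jc_j\chi(\ba_j)=0$. Split the family $(\chi(\ba_j))_j$ into subfamilies that are connected over $\F$ and whose spans form a direct sum. Then $g\mid f_J$ for the index set $J$ of each subfamily. It suffices to show that $J$ lies in one $N$-cluster.

Fix $j_0\in J$, and apply Lemma~\ref{lem:descent} to $(\ba_j-\ba_{j_0})_{j\in J}$. We get $N(\ba_j-\ba_{j_0})=N\bb_j+pN\ba_j'$, an equality of integer vectors. Since $B<p/2$, the vector $N\bb_j$ is the lowest balanced digit of the left side. The lemma applies again to $(\ba_j')_{j\in J}$, and repeating it bounds every digit by $B$. So every $j\in J\setminus\{j_0\}$ is joined to $j_0$.
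\end{proof}

\subsection{Separating the digits}\label{sub:sep}
Let $p>p_0$ and $1\leq N\leq2d^2$. Let $I$ be an $N$-cluster and $j_0=\min I$. For $j\in I$, the vector $N(\ba_j-\ba_{j_0})$ is a sum of fewer than $k$ vectors that are $B$-small. Hence
\[
N(\ba_j-\ba_{j_0})=\sum_{\ell=0}^{L-1}p^\ell\bb_{j\ell},\qquad\|\bb_{j\ell}\|\leq kB,
\]
where $L=O(\log(2+N\deg f))$ can be taken the same for all clusters. Put $\be_{j\ell}=\bb_{j\ell}+(kB,kB)$. With new variables $\bX_\ell=(X_\ell,Y_\ell)$, define
\[
F_I=\sum_{j\in I}c_j\prod_{\ell=0}^{L-1}\bX_\ell^{\be_{j\ell}}.
\]
This polynomial has degree at most $4kB$ in each pair $\bX_\ell$, and
\begin{equation}\label{eq:subst}
F_I(X,Y,X^p,Y^p,\ldots)=(\text{Laurent monomial})\cdot f_I(X^N,Y^N).
\end{equation}

For $h\in\F[X,Y]$, let $h^{[\ell]}$ be obtained by raising its coefficients to the power $p^\ell$. We call $(N,h)$ a \emph{certificate} if
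\[
F_I\in\big\langle h^{[0]}(\bX_0),\ldots,h^{[L-1]}(\bX_{L-1})\big\rangle\qquad\text{for every $N$-cluster $I$}.
\]
Equivalently, each $F_I$ is zero in $\bigotimes_\ell\F[X,Y]/\langle h^{[\ell]}\rangle$.

\begin{prop}\label{prop:cert}
\begin{enumerate}[nosep,label=(\arabic*)]
\item If $h$ is irreducible and not a monomial, and $(N,h)$ is a certificate, then $h$ divides $f(X^N,Y^N)$.
\item Let $g$ be as in Theorem~\ref{thm:gap}, and put $N=N(g)$. If $g\mid f$, then $(N,h)$ is a certificate for every irreducible factor $h$ of $g(X^N,Y^N)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(\xi,\eta)$ be a generic zero of $h$. Then $(\xi^{p^\ell},\eta^{p^\ell})$ is a generic zero of $h^{[\ell]}$. Substituting these points for the $\bX_\ell$ and using~\eqref{eq:subst} gives (1).

For (2), let $V$ be as in Step~3 above, with basis $(u_\sigma)$. The products
\begin{equation}\label{eq:products}
u_{\sigma_0}u_{\sigma_1}^p\cdots u_{\sigma_{L-1}}^{p^{L-1}}
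\end{equation}
are linearly independent over $\F$. Indeed, a relation between them has the form $\sum_\sigma u_\sigma w_\sigma^p=0$, where each $w_\sigma$ is a linear combination of such products of length $L-1$. By~\eqref{eq:size} and Lemma~\ref{lem:val}(2), all $w_\sigma$ vanish, and we conclude by induction on $L$.

Evaluation at $(\xi^{p^\ell},\eta^{p^\ell})$ identifies the polynomials of degree at most $4kB$, taken modulo $h^{[\ell]}$, with the space that has basis $(u_\sigma^{p^\ell})$. The class of $F_I$ lies in the tensor product of these spaces. By the independence of~\eqref{eq:products}, multiplication maps this tensor product injectively into $\F(\xi,\eta)$. By~\eqref{eq:subst}, the image of $F_I$ is a multiple of $f_I(\xi^N,\eta^N)$, which is zero by Theorem~\ref{thm:gap}. So the class of $F_I$ is zero.
\end{proof}

\subsection{Constructing and solving the equations}\label{sub:eq}
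We now take $\F=\overline{\F}_p$. Expanding the definition of a certificate gives exponentially many equations. We reduce their number by keeping a basis after each digit, as in the identity test of Raz and Shpilka~\cite{RS}.

\begin{lem}\label{lem:basis}
Let $A$ be a commutative algebra over a field $E$. Let $c_j,R_{j\ell\sigma}\in A$ be given for $j\in I$, $0\leq\ell<L$ and $\sigma\in\Sigma$. Suppose that all products $c_j\prod_{\ell<t}R_{j\ell\sigma_\ell}$ with $t\leq L$ lie in a given subspace of dimension $\rho$. Then one can compute a basis for the span of the sums
\begin{equation}\label{eq:sums}
\sum_{j\in I}c_j\prod_{\ell=0}^{L-1}R_{j\ell\sigma_\ell},\qquad(\sigma_0,\ldots,\sigma_{L-1})\in\Sigma^L,
\end{equation}
with a number of operations in $A$ and $E$ that is polynomial in $|I|$, $L$, $|\Sigma|$ and $\rho$.
\end{lem}
\begin{proof}
Let $U_0\subseteq A^I$ be spanned by $(c_j)_j$. Let $U_{\ell+1}$ be spanned by the vectors $(u_jR_{j\ell\sigma})_j$, for $\sigma\in\Sigma$ and $u$ in a basis of $U_\ell$. Each $U_\ell$ has dimension at most $|I|\rho$, and Gaussian elimination gives the bases in turn. The required span is the image of $U_L$ under $u\mapsto\sum_ju_j$.
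\end{proof}

We use two further known results.
\begin{enumerate}[nosep,label=(\alph*)]
\item (Noether; see~\cite[Chapter~V]{Schmidt}.) For each $D$ there is a finite set of integer polynomials, the \emph{Noether forms}, in the coefficients of a bivariate polynomial of degree $D$. Over any field, that polynomial is absolutely irreducible if and only if some Noether form is non-zero at its coefficients.
\item (Huang and Wong~\cite{HW}.) For a fixed number of unknowns, there is a randomized algorithm that decides whether a system of polynomial equations over $\F_p$ has a solution over $\F_p$, and finds one if so. Its running time is polynomial in $\log p$, the number of equations and their degree.
\end{enumerate}
Below, a condition $\Phi\ne0$ stands for the equation $\Phi w=1$ in a new unknown $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q=p^m$. Multiplicities are supplied by Theorem~\ref{thm:mult}. If $p\leq p_0$, then there are only polynomially many polynomials of degree at most $d$ over $\F_q$. We test the multidimensional irreducible ones using Theorem~\ref{thm:mult}.

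Suppose now that $p>p_0$. Let $G$ be the product of the factors found so far, initially $G=1$. It suffices to find another factor, or to decide that there is none, in time polynomial in $\size(f)$ and $\deg G$.

\emph{The unknowns.} Order the monomials by degree and then lexicographically. We go through all $N\leq2d^2$, all $r\leq2d^3$, and all non-constant monomials $\mu$ of degree at most $Nd$. For each choice we construct $E=\F_{q^r}$ in randomized polynomial time, and consider
\[
h=\mu+\sum_{\mu'<\mu}t_{\mu'}\mu',\qquad t_{\mu'}\in E,
\]
together with a polynomial $g\in\F_q[X,Y]$ of degree at most $d$. The unknowns $\bz$ are the coordinates over $\F_p$ of the coefficients of $h$ and $g$. Their number, like the number of choices, is bounded in terms of $d$ and $m$.

\emph{The certificate equations.} Since $h$ is monic, we can divide by it with $\bz$ indeterminate, and the result specializes correctly. Dividing a polynomial of degree $e$ takes at most $\binom{e+2}{2}$ steps, each raising the degree in $\bz$ by at most one. As the number of unknowns is bounded, this takes time polynomial in $e$ and $\log p$.

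Let $\Sigma$ be the set of monomials of degree at most $4kB$ that are not divisible by $\mu$. Take the coefficient of $\sigma\in\Sigma$ in the remainder of $\bX^{\be_{j\ell}}$ modulo $h$. It is an element of $E[\bz]$; raise its coefficients to the power $p^\ell$ and call the result $R_{j\ell\sigma}$. This operation does not change the degree in $\bz$. When $\bz$ has entries in $\F_p$, the value of $R_{j\ell\sigma}$ is the coefficient of $\sigma$ in the remainder modulo $h^{[\ell]}$. The monomials not divisible by $\mu$ form a basis modulo each $h^{[\ell]}$. So $(N,h)$ is a certificate if and only if all sums~\eqref{eq:sums} vanish at $\bz$, for all clusters $I$.

All partial products have polynomial degree in a bounded number of unknowns, so they lie in a subspace of $E[\bz]$ of polynomial dimension. Lemma~\ref{lem:basis} therefore gives, in polynomial time, an equivalent system of polynomial size and degree. We expand it in a basis of $E$ to get equations over $\F_p$.

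\emph{The remaining conditions.} We also require that
\begin{enumerate}[nosep,label=(\roman*)]
\item some Noether form is non-zero at $h$;
\item $h$ has non-zero coefficients at three non-collinear exponent vectors;
\item some coefficient of $g$ is non-zero, and the remainder of $g(X^N,Y^N)$ modulo $h$ is zero;
\item some coefficient of the remainder of $G(X^N,Y^N)$ modulo $h$ is non-zero.
\end{enumerate}
Trying every choice of the quantities required to be non-zero gives polynomially many systems, each with a bounded number of unknowns. We solve them using (b), with repetition to make the total error probability small.

\emph{Every solution gives a new factor.} In a solution, $h$ is absolutely irreducible and multidimensional. Let $(\xi,\eta)$ be a generic zero of $h$. The polynomials in $\F_q[X,Y]$ vanishing at $(\xi^N,\eta^N)$ are the multiples of one irreducible polynomial $g_0$. We have $g_0\mid f$ by Proposition~\ref{prop:cert}(1), $g_0\mid g$ by (iii), and $g_0\nmid G$ by (iv). Moreover $g_0$ is multidimensional, since $g_0(X^N,Y^N)$ has the multidimensional factor $h$. We find $g_0$ by factoring $g$, whose degree is bounded, and testing each factor for this last divisibility.

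\emph{Every new factor gives a solution.} Let $g\in\F_q[X,Y]$ be a multidimensional irreducible factor of $f$ of degree at most $d$, with $g\nmid G$. Let $\tilde g$ be an absolutely irreducible factor of $g$, put $N=N(\tilde g)$, and let $h$ be a monic absolutely irreducible factor of $\tilde g(X^N,Y^N)$. All conjugates of $h$ over $\F_q$ divide $g(X^N,Y^N)$, so $h$ is defined over $\F_{q^r}$ for some $r\leq Nd\leq2d^3$. The pair $(N,h)$ is a certificate by Proposition~\ref{prop:cert}(2). If $(\xi,\eta)$ is a generic zero of $h$, then $(\xi^N,\eta^N)$ is a generic zero of $\tilde g$, and $G$ does not vanish there. No non-trivial monomial in $\xi,\eta$ is constant, since its $N$-th power would make $\tilde g$ unidimensional. So (i)--(iv) hold.
\end{proof}

\section{Quadratic equations to lacunary factors}\label{sec:hard}
This section proves Theorem~\ref{thm:hard}. Fix a prime $p$. It is NP-hard to decide whether polynomials $E_1,\ldots,E_t\in\F_p[x_1,\ldots,x_s]$ of degree at most two have a common zero in $\F_p^s$, since such equations can express the gates of a Boolean circuit. By adding a variable that is required to equal $1$, we may assume that the zero vector is not a solution. One construction serves for both parts of the theorem.

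\begin{prop}\label{prop:hard}
Given such a system, put $n=4s+1$. One can compute in polynomial time a non-zero lacunary $f\in\F_p[X,Y]$ for which the following are equivalent.
\begin{enumerate}[nosep,label=(\roman*)]
\item The system has a solution in $\F_p^s$.
\item $f$ has a factor $X+Y-z$ with $z\in\F_{p^n}\setminus\{0\}$.
\item $f$ has a multidimensional irreducible factor of degree at most $n$ over $\overline{\F}_p$.
\end{enumerate}
\end{prop}

Kipnis and Shamir~\cite{KS} write a quadratic system as a univariate polynomial over $\F_{p^n}$ whose exponents are sums of at most two powers of $p$. Such a polynomial remains lacunary after substituting $X+Y$ for its variable. For problem (2) we need coefficients in $\F_p$, so we cannot refer to a basis of $\F_{p^n}$. We instead read the values of $x_1,\ldots,x_s$ from the polynomials
\[
T_\ell(Z)=\sum_{j=0}^{n-1}Z^{p^j+p^{j+\ell}},\qquad\ell=1,\ldots,s.
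\]
For $z\in\F_{p^n}$ we have $T_\ell(z)=\Tr(z^{1+p^\ell})$, where $\Tr$ is the trace to $\F_p$.

\begin{lem}\label{lem:onto}
The map $\F_{p^n}\to\F_p^s$, $z\mapsto(T_1(z),\ldots,T_s(z))$, is surjective.
\end{lem}
\begin{proof}
We use the standard estimate for quadratic character sums. Let $\psi$ be a non-trivial additive character of $\F_p$. For $\lambda\in\F_p^s$, put $Q_\lambda=\sum_\ell\lambda_\ell T_\ell$ and $S_\lambda=\sum_{z\in\F_{p^n}}\psi(Q_\lambda(z))$. On $\F_{p^n}$ we have
\[
Q_\lambda(z+w)-Q_\lambda(w)=Q_\lambda(z)+\Tr(wM_\lambda(z)),\qquad M_\lambda(z)=\sum_{\ell=1}^s\lambda_\ell\big(z^{p^\ell}+z^{p^{-\ell}}\big).
\]
If $\lambda\ne0$, then $M_\lambda(z)^{p^s}$ is a non-zero polynomial in $z$ of degree at most $p^{2s}$. So $M_\lambda$ has at most $p^{2s}$ zeros, and
\[
|S_\lambda|^2=\sum_z\psi(Q_\lambda(z))\sum_w\psi\big(\Tr(wM_\lambda(z))\big)\leq p^{n+2s}.
\]
The number of preimages of $x\in\F_p^s$ is $p^{-s}\sum_\lambda\psi(-\lambda\cdot x)S_\lambda\geq p^{n-s}-p^{n/2+s}$. This is positive because $n>4s$.
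\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Define
\[
H_0=Z^{p^n}-Z,\qquad H_i=E_i(T_1(Z),\ldots,T_s(Z))\quad(i=1,\ldots,t).
\]
By Lemma~\ref{lem:onto}, (i) holds if and only if $H_0,\ldots,H_t$ have a common root. Any common root lies in $\F_{p^n}\setminus\{0\}$. Let $D$ be the largest degree of the $H_i$, put $M=2nD+1$, and define
\[
f=\sum_{i=0}^tX^{iM}H_i(X+Y).
\]
Each exponent in $H_i$ is a sum of at most four powers of $p$, so each term of $H_i$ gives at most $16$ terms of $f$. Hence $f$ can be computed in polynomial time. It is non-zero because the summands have disjoint supports and $H_0\neq0$.

A common root $z$ of the $H_i$ gives the factor $X+Y-z$, so (i) implies (ii). Clearly (ii) implies (iii). Let $g$ be a factor as in (iii), with generic zero $(x,y)$. As $x$ is not constant, there is a place $P$ with $v_P(x)\geq1$. By Lemma~\ref{lem:val}(1), each non-zero $H_i(x+y)$ satisfies $|v_P(H_i(x+y))|\leq nD$. The non-zero summands $x^{iM}H_i(x+y)$ of $f(x,y)$ therefore have distinct valuations. Since $f(x,y)=0$, all summands vanish. So $x+y$ is a common root of the $H_i$, and (i) holds.
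\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both problems are in NP. We guess the factor, check its irreducibility by dense factorization, which takes deterministic polynomial time for fixed $p$~\cite{LenstraA}, and apply Theorem~\ref{thm:mult}.

For hardness, take $f$ and $n$ from Proposition~\ref{prop:hard}. In problem (1) we use the field $\F_{p^n}$, which can be constructed in deterministic polynomial time for fixed $p$~\cite{Shoup}. In problem (2) we use $d=n$. In either problem, a positive answer implies (iii). Conversely, (ii) gives a positive answer to problem (1). It also gives one to problem (2): if $\pi$ is the minimal polynomial of $z$ over $\F_p$, then $\pi(X+Y)$ is a multidimensional irreducible factor of $f$ of degree at most $n$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCR} J.~Bi, Q.~Cheng and J.~M.~Rojas. Sub-linear root detection, and new hardness results, for sparse polynomials over finite fields. In \emph{Proc.\ ISSAC}, 2013.
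\bibitem{CQHFG} Y.~Cao, R.~Qiu, Q.-L.~Huang, R.~Feng and X.-S.~Gao. Sparse polynomial divisibility test over finite field is CoNP-hard. arXiv:2606.12130, 2026.
\bibitem{CM} L.~Cerlienco and M.~Mureddu. From algebraic sets to monomial linear bases by means of combinatorial algorithms. \emph{Discrete Math.} 139, 1995.
\bibitem{CGKPS13} A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier and Y.~Strozecki. Factoring bivariate lacunary polynomials without heights. In \emph{Proc.\ ISSAC}, 2013. arXiv:1206.4224.
\bibitem{CGKPS21} A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier and Y.~Strozecki. Computing the multilinear factors of lacunary polynomials without heights. arXiv:1311.5694.
\bibitem{Christol} G.~Christol. Ensembles presque p\'eriodiques $k$-reconnaissables. \emph{Theoret.\ Comput.\ Sci.} 9, 1979.
\bibitem{CKS} F.~Cucker, P.~Koiran and S.~Smale. A polynomial time algorithm for Diophantine equations in one variable. \emph{J.\ Symbolic Comput.} 27, 1999.
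\bibitem{Derksen} H.~Derksen. A Skolem--Mahler--Lech theorem in positive characteristic and finite automata. \emph{Invent.\ Math.} 168, 2007.
\bibitem{DM} H.~Derksen and D.~Masser. Linear equations over multiplicative groups, recurrences, and mixing~I. \emph{Proc.\ London Math.\ Soc.} 104, 2012.
\bibitem{Grenet14} B.~Grenet. Computing low-degree factors of lacunary polynomials: a Newton--Puiseux approach. In \emph{Proc.\ ISSAC}, 2014. arXiv:1401.4720.
\bibitem{Grenet16} B.~Grenet. Bounded-degree factors of lacunary multivariate polynomials. \emph{J.\ Symbolic Comput.} 75, 2016.
\bibitem{HW} M.-D.~Huang and Y.-C.~Wong. Solving systems of polynomial congruences modulo a large prime. In \emph{Proc.\ FOCS}, pages 115--124, 1996.
\bibitem{KK05} E.~Kaltofen and P.~Koiran. On the complexity of factoring bivariate supersparse (lacunary) polynomials. In \emph{Proc.\ ISSAC}, 2005.
\bibitem{KK06} E.~Kaltofen and P.~Koiran. Finding small degree factors of multivariate supersparse (lacunary) polynomials over algebraic number fields. In \emph{Proc.\ ISSAC}, 2006.
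\bibitem{Kaplansky} I.~Kaplansky. \emph{An Introduction to Differential Algebra}. Hermann, 1957.
\bibitem{KS} A.~Kipnis and A.~Shamir. Cryptanalysis of the HFE public key cryptosystem by relinearization. In \emph{Proc.\ CRYPTO}, 1999.
\bibitem{LenstraA} A.~K.~Lenstra. Factoring multivariate polynomials over finite fields. \emph{J.\ Comput.\ System Sci.} 30, 1985.
\bibitem{LenstraH} H.~W.~Lenstra, Jr. Finding small degree factors of lacunary polynomials. In \emph{Number Theory in Progress}, de Gruyter, 1999.
\bibitem{Masser} D.~Masser. Mixing and linear equations over groups in positive characteristic. \emph{Israel J.\ Math.} 142, 2004.
\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Second edition, Oxford University Press, 2011.
\bibitem{RS} R.~Raz and A.~Shpilka. Deterministic polynomial identity testing in non-commutative models. \emph{Comput.\ Complexity} 14, 2005.
\bibitem{Schmidt} W.~M.~Schmidt. \emph{Equations over Finite Fields: An Elementary Approach}. Lecture Notes in Mathematics 536, Springer, 1976.
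\bibitem{Shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. \emph{Math.\ Comp.} 54, 1990.
\bibitem{SV} K.-O.~St\"ohr and J.~F.~Voloch. Weierstrass points and curves over finite fields. \emph{Proc.\ London Math.\ Soc.} 52, 1986.
\end{thebibliography}

\appendix
\section{Multiplicities in deterministic polynomial time}\label{app:mult}
We prove Theorem~\ref{thm:mult}. Put $d=\deg g$. The case where $g$ is a monomial is trivial, so we exclude it.

\paragraph{Step 1: reduction to divisibility.}
By~\eqref{eq:mult}, we need the least $i$ with $g\nmid D_if$. Put $u_i=\big(\binom{\beta_j}{i}\big)_j\in\F_p^k$, and let $S$ be the set of those $i$ for which $u_i$ is not in the span of $u_0,\ldots,u_{i-1}$. Then $|S|\leq k$. Since $D_if$ depends linearly on $u_i$, the multiplicity belongs to $S$. So at most $k$ divisibility tests suffice once $S$ is known. The next lemma amounts to computing the standard monomials of a finite set of points, compare~\cite{CM}.

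\begin{lem}
The set $S$ can be computed in deterministic polynomial time.
\end{lem}
\begin{proof}
Here digits are ordinary digits in base $p$. Let $\tau_\ell\in\F_p^k$ list the digits of $\beta_1,\ldots,\beta_k$ in position $\ell$, and let $i_\ell$ be the digit of $i$ in that position. By Lucas' theorem, the coordinatewise product satisfies
\[
\tau_\ell\,u_i=i_\ell\,u_i+(i_\ell+1)\,u_{i+p^\ell},
\]
where the last term vanishes if $i_\ell=p-1$. Suppose that $i_\ell\ne0$ and $i-p^\ell\notin S$. Write $u_{i-p^\ell}$ as a combination of earlier vectors, and multiply by $\tau_\ell$. This expresses $i_\ell u_i$ as a combination of earlier vectors, so $i\notin S$.

Hence lowering a non-zero digit of an element of $S$ by one gives another element of $S$. In particular, elements of $S$ have digit sum less than $k$. We generate $S$ in increasing order, starting from $0$. The next element is the least number $i+p^\ell$, with $i$ already found and $p^\ell\leq\deg f$, whose vector is outside the span of those already found. If there is no such number, we stop. Each candidate has digit sum at most $k$, so its vector can be computed in polynomial time by Lucas' theorem.
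\end{proof}

It remains to decide whether $g$ divides a lacunary polynomial with at most $k$ terms, which we again call $f$. There are three cases.

\paragraph{Step 2: unidimensional divisors.}
Here $g$ is a monomial times $\gamma(\bX^{\ba})$, where $\ba\in\Z^2$ is primitive, $\deg\gamma\leq d$ and $\gamma(0)\neq0$. Extend $\ba$ to a basis of $\Z^2$. This identifies $\F_q[X^{\pm1},Y^{\pm1}]$ with $\F_q[Z^{\pm1},W^{\pm1}]$, where $Z=\bX^{\ba}$. Then $g\mid f$ if and only if $\gamma(Z)$ divides the coefficient of each power of $W$ in $f$. We check this by repeated squaring modulo $\gamma$.

\paragraph{Step 3: the case $p\leq p_0$.}
We use Cartier operators, as in the automata of Christol~\cite{Christol} and Derksen~\cite{Derksen}. Every $w\in\F_q[X,Y]$ has a unique expression
\[
w=\sum_{\br\in\{0,\ldots,p-1\}^2}\bX^{\br}C_{\br}(w)^p.
\]
The maps $C_{\br}$ are additive, and $C_{\br}(u^pw)=uC_{\br}(w)$. Put $\Theta_{\br}(w)=C_{\br}(g^{p-1}w)$. Then $g\mid w$ if and only if $g^p\mid g^{p-1}w$, if and only if $g\mid\Theta_{\br}(w)$ for all $\br$. Write $\ba_j=\br_j+p\ba_j'$ with $\br_j\in\{0,\ldots,p-1\}^2$. For polynomials $u_j$, we have
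\[
\Theta_{\br}\Big(\sum_ju_j\bX^{\ba_j}\Big)=\sum_j\Theta_{\br}(u_j\bX^{\br_j})\,\bX^{\ba_j'}.
\]
If $\deg u_j\leq d+2$, then $\deg\Theta_{\br}(u_j\bX^{\br_j})\leq\big((d+2)+(p-1)(d+2)\big)/p=d+2$.

So a condition $g\mid\sum_ju_j\bX^{\ba_j}$ with $\deg u_j\leq d+2$ is equivalent to $p^2$ conditions of the same form, with the exponents shortened by one digit. Start from $u_j=c_j$. For fixed exponents the condition is linear in the tuple $(u_j)_j$, so after each round we keep only a basis of the tuples obtained. This leaves at most $k\binom{d+4}{2}$ tuples. After $O(\log(2+\deg f))$ rounds all exponents are zero, and we finish by ordinary division. The time is polynomial because $p\leq p_0$.

\paragraph{Step 4: the case $p>p_0$, with $g$ multidimensional.}
We test the certificates of Subsection~\ref{sub:sep}. To avoid factoring $g(X^N,Y^N)$, we treat all its factors at once through power series.

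Let $N\leq2d^2$. As a polynomial in $Y$, $g$ has positive degree less than $p$, so it is separable. Its leading coefficient, its constant coefficient and its resultant with $g_Y$ have at most $3d^2$ roots in total. Among $6d^4+1$ elements of $\F_p^*$ we can therefore find $\xi_0$ such that $\xi_0^N$ is none of these roots. Then $g(\xi_0^N,Y^N)$ is squarefree, and
\[
A=\F_q[Y]/\langle g(\xi_0^N,Y^N)\rangle
\]
is a non-zero reduced algebra of dimension at most $Nd$. Put $\xi=\xi_0+T$. Hensel's lemma gives $\eta\in A[[T]]$ with constant term $Y$ and $g(\xi^N,\eta^N)=0$, and we compute it modulo $T^{p_0+1}$. For $0\leq\sigma\leq p_0$, let $R_{j\ell\sigma}\in A$ be the $p^\ell$-th power of the coefficient of $T^\sigma$ in the value of $\bX^{\be_{j\ell}}$ at $(\xi,\eta)$. Using Lemma~\ref{lem:basis}, we test whether all sums~\eqref{eq:sums} vanish in $A$, for all $N$-clusters. We claim that $g\mid f$ if and only if this test succeeds for some $N$.

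Let $\omega\colon A\to\overline{\F}_p$ be a homomorphism of $\F_q$-algebras. Then $(\xi,\omega\eta)$ is a generic zero of an absolutely irreducible factor $h_\omega$ of $g(X^N,Y^N)$, and the order in $T$ is the normalized valuation of a place of its function field. We have $4kB\deg h_\omega\leq p_0$. By Lemma~\ref{lem:val}(1), a polynomial of degree at most $4kB$ is divisible by $h_\omega$ exactly when its expansion vanishes modulo $T^{p_0+1}$. So truncated expansion is injective on these polynomials modulo $h_\omega$. The same holds for each $h_\omega^{[\ell]}$, after raising the coefficients of $\xi$ and $\omega\eta$ to the power $p^\ell$. A tensor product of injective linear maps is injective. Hence $(N,h_\omega)$ is a certificate if and only if $\omega$ kills all the sums~\eqref{eq:sums}.

If the test succeeds, Proposition~\ref{prop:cert}(1) shows that $f$ vanishes at $(\xi^N,(\omega\eta)^N)$. This is a generic zero of $g$, so $g\mid f$. Conversely, suppose that $g\mid f$. The absolutely irreducible factors $\tilde g$ of $g$ are conjugate, so they have the same vectors $\bnu_P$ and the same integer $N=N(\tilde g)$. For this $N$, every $(N,h_\omega)$ is a certificate by Proposition~\ref{prop:cert}(2). So every $\omega$ kills the sums, and they vanish because $A$ is reduced. This completes the proof of Theorem~\ref{thm:mult}.
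\qed

\end{document}
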